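\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gm}{\gamma}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\begin{center}
\textbf{\large A SHORT PROOF OF THE CONVERGENCE OF THE SOLUTION SEMIGROUP UNDER PROPER CONDITIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\small {\sc Abstract.} This note concerns the Cauchy problem
\[
\partial_tu+H(x,u,\partial_xu)=0,\qquad u(\cdot,0)=\phi
\]
on a compact manifold, with $H$ strictly convex in the momentum and non-decreasing in $u$. Su, Wang and Yan proved that, after a normalization of $H$, the solution converges as $t\to\infty$ to a weak KAM solution of $H(x,u,\partial_xu)=0$. We give a short, self-contained proof of their theorem. The main step runs one minimizing curve slightly faster and slightly slower, and compares the two actions by the mean value theorem.
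\end{quote}

\tableofcontents

\section{\sc Introduction and main results}

Throughout, $M$ is a compact connected Riemannian manifold without boundary and $H:T^*M\times\R\to\R$ is of class $C^2$. We study the behavior for large $t$ of the solution of
\begin{equation}\label{hj}
\partial_tu(x,t)+H(x,u(x,t),\partial_xu(x,t))=0,\qquad u(x,0)=\phi(x).
\end{equation}

For Hamiltonians independent of $u$, the first general convergence theorems are due to Namah and Roquejoffre \cite{NR} and to Fathi \cite{F98}, who used weak KAM theory. Davini and Siconolfi \cite{DS} and Ishii \cite{I} developed the dynamical approach by means of the Aubry set. Barles and Souganidis \cite{BS} found a PDE approach, which Barles, Ishii and Mitake \cite{BIM} later simplified. Su, Wang and Yan \cite{SWY} allowed $H$ to depend on $u$; see Li \cite{Li} for later work in this setting. The assumptions of \cite{SWY} are the following.
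\begin{itemize}
\item[\textbf{(H1)}] $H$ is strictly convex in $p$.
\item[\textbf{(H2)}] $H(x,u,p)/|p|\to\infty$ as $|p|\to\infty$, uniformly for $x\in M$ and bounded $u$.
\item[\textbf{(H3)}] The characteristic flow of \eqref{hj} is complete.
\item[\textbf{(H4)}] $H$ is Lipschitz in $u$, with a constant $\lambda$ independent of $(x,p)$.
\item[\textbf{(H5)}] $H$ is non-decreasing in $u$.
\end{itemize}
In addition, a Ma\~n\'e critical value is subtracted from $H$ in \cite{SWY}, so that
\begin{itemize}
\item[\textbf{(N)}] for some $a\in\R$ one has $\displaystyle\inf_{g\in C^1(M)}\max_{x\in M}H(x,a,\partial_xg(x))=0$.
\end{itemize}
We assume all of these except (H3), which we do not need. The Lagrangian
\[
L(x,u,\xi)=\max_p\{\langle p,\xi\rangle-H(x,u,p)\}
\]
is then convex and superlinear in $\xi$. Since the maximizer $p$ is unique, $L$ is $C^1$, with $L_\xi=p$, $L_x=-H_x$, $L_u=-H_u$ and $\xi=H_p$. In particular,
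\begin{equation}\label{mono}
-\lambda\le L_u\le0.
\end{equation}

We prove the main result of \cite{SWY}, the convergence theorem, in both of its forms (Theorems 1.4 and 1.5 there). All curves are absolutely continuous.

\begin{Theorem}\label{main}
For every $\phi\in C(M)$, exactly one continuous function $u$ on $M\times[0,\infty)$ satisfies
\begin{equation}\label{formula}
u(x,t)=\inf_{\gm(t)=x}\Big\{\phi(\gm(0))+\int_0^tL\big(\gm(\tau),u(\gm(\tau),\tau),\dot\gm(\tau)\big)\,d\tau\Big\}.
\end{equation}
As $t\to\infty$, the functions $T_t\phi:=u(\cdot,t)$ converge uniformly to a weak KAM solution of
\begin{equation}\label{stat}
H(x,u(x),\partial_xu(x))=0.
\end{equation}
\end{Theorem}

\begin{Theorem}\label{visc}
The function $T_t\phi(x)$ is the only continuous viscosity solution of \eqref{hj}. Hence every such solution converges uniformly to a weak KAM solution of \eqref{stat}.
\end{Theorem}

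The idea is as follows. Take a minimizer for $u(x,t)$, and let $F(\alpha)$ be its action when its duration is multiplied by $\alpha$. If $u(x,t-h)$ exceeded $u(x,t)$ by a fixed amount, then $F$ would have a negative slope of order $t$ just to the left of $\alpha=1$. A stationary subsolution lying above $u$ shows that the slope just to the right is at least $-C\sqrt t$. Since $L$ is $C^1$, the two slopes differ by $o(t)$, a contradiction. So $u$ is asymptotically non-decreasing in time, and convergence follows.

This argument (Lemma \ref{key}) takes the place of the central part of each earlier proof. In \cite{SWY} that part uses a priori compactness of characteristics, the evolution of $H$ along them, semiconcavity, and a chain of compactness arguments. In \cite{DS,I} it is the analysis of solutions on the Aubry set. In \cite{BIM} it is a variational inequality for an auxiliary function, proved by tripling the variables and followed by a further limiting argument. Our proof of convergence needs none of these, and it never differentiates a solution in $x$. On the other hand, \cite{BS,BIM} cover certain non-convex Hamiltonians, which our method does not.

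Several ingredients are borrowed. Reducing convergence to asymptotic monotonicity is the scheme of \cite{BS,BIM}. Small linear changes of speed were used by Dias Carneiro \cite{Ca} for minimizing measures, and in \cite{DS,I} for curves calibrated by stationary solutions. The fixed point construction, the last-crossing argument of Lemma \ref{comp}, and the use of the upper limit of the orbit as a subsolution come from \cite{SWY}. The Lipschitz estimates of Section 3 are standard and appear in this setting in \cite{IS}. Lemma \ref{reg} is a form of Herglotz' variational principle; see \cite{CCWY}. What we add is the comparison of two changes of speed on a minimizer of the evolutionary problem itself.

Section 2 fixes the definitions and states the three classical results that we quote. Section 3 constructs $T_t$ and derives its basic properties. Section 4 proves the two theorems.

\section{\sc Preliminaries}

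\subsection{Variational solutions and weak KAM solutions}

For a continuous function $w(x,t)$ and a curve $\gm:[s,t]\to M$, write
\[
\Delta_w(\gm)=w(\gm(t),t)-w(\gm(s),s),\qquad
A_w(\gm)=\int_s^tL\big(\gm(\tau),w(\gm(\tau),\tau),\dot\gm(\tau)\big)\,d\tau .
\]
Functions on $M$ are regarded as independent of time, and $\|\cdot\|$ is the supremum norm on $M$.

\begin{Definition}\label{def}
Let $w\in C(M\times[0,\infty))$.
\begin{itemize}
\item[(i)] $w$ is a \emph{subsolution} if $\Delta_w(\gm)\le A_w(\gm)$ for every curve $\gm$.
\item[(ii)] $w$ is a \emph{supersolution} if, for every $(x,t)$, some curve $\gm:[0,t]\to M$ with $\gm(t)=x$ satisfies $\Delta_w\ge A_w$ on every subinterval.
\item[(iii)] $w$ is a \emph{solution} if it is both. A curve is \emph{calibrated} if $\Delta_w=A_w$ on every compact subinterval of its domain.
\end{itemize}
\end{Definition}

These words always have this variational meaning unless preceded by ``viscosity''.

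\begin{Definition}\label{wkam}
A \emph{weak KAM solution} of \eqref{stat} is a subsolution $u\in C(M)$ such that every $x\in M$ is the endpoint $\gm(0)$ of a calibrated $C^1$ curve $\gm:(-\infty,0]\to M$.
\end{Definition}

\subsection{Classical results}

\begin{itemize}
\item[(A)] \emph{Tonelli's theorem} \cite{BGH}. If $\phi$ and $f$ are continuous, then $\phi(\gm(0))+A_f(\gm)$ attains its minimum among the curves $\gm:[0,t]\to M$ with $\gm(t)=x$.
\item[(B)] \emph{The weak KAM theorem} \cite{F97,CIPP,FS}. With $a$ as in (N), the Lagrangian $L(x,a,\xi)$, which does not involve the unknown, has a weak KAM solution $g\in C(M)$. That is, $g(\gm(t))-g(\gm(s))\le\int_s^tL(\gm,a,\dot\gm)\,d\tau$ for every curve, and every point is the endpoint of a curve on $(-\infty,0]$ along which equality holds.
\item[(C)] \emph{The viscosity comparison principle} \cite{Ba,IWWY}. A continuous viscosity subsolution of \eqref{hj} that starts below a continuous viscosity supersolution stays below it, provided one of the two is Lipschitz.
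\end{itemize}
Result (C) is used only for the uniqueness in Theorem \ref{visc}.

\section{\sc Solution semigroup}

\subsection{Variational principle}

\begin{Lemma}\label{comp}
If $w$ is a subsolution, $z$ is a supersolution and $w(\cdot,0)\le z(\cdot,0)$, then $w\le z$.
\end{Lemma}

\begin{proof}
Suppose $w(x,t)>z(x,t)$, and take the curve $\gm$ given for $z$ by Definition \ref{def}(ii). Let $s<t$ be the last time at which $w(\gm(s),s)=z(\gm(s),s)$. On $[s,t]$ we have $w\ge z$ along $\gm$, so \eqref{mono} gives $\Delta_w\le A_w\le A_z\le\Delta_z$ there. Thus $w(x,t)\le z(x,t)$, a contradiction.
\end{proof}

For bounded $\phi$ and continuous $f$, put
\[
V(x,t)=V_{\phi,f}(x,t)=\inf_{\gm(t)=x}\{\phi(\gm(0))+A_f(\gm)\}.
\]
Splitting curves at time $s$ gives
\begin{equation}\label{dpp}
V(x,t)=\inf\{V(\gm(s),s)+A_f(\gm):\ \gm:[s,t]\to M,\ \gm(t)=x\},
\end{equation}
and \eqref{mono} gives
\begin{equation}\label{stab}
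\|V_{\phi,f}(\cdot,t)-V_{\phi',f'}(\cdot,t)\|\le\|\phi-\phi'\|+\lambda\int_0^t\|f(\cdot,\tau)-f'(\cdot,\tau)\|\,d\tau .
\end{equation}
If $\phi$ is Lipschitz and $f$ is bounded, there is a constant $C$ such that
\begin{equation}\label{lip}
\|V(\cdot,h)-\phi\|\le Ch,\qquad V\big(y,t+d(x,y)\big)\le V(x,t)+C\,d(x,y).
\end{equation}
For the first estimate, use a constant curve and the bound $L(x,f,\xi)\ge\Lip(\phi)|\xi|-C$. For the second, use a unit speed geodesic in \eqref{dpp}. By the second estimate, a Lipschitz bound for $V$ in $t$ implies one in $x$.

\begin{Proposition}\label{exist}
For every $\phi\in C(M)$ there is a continuous $u$ satisfying \eqref{formula}. It is the only solution with initial value $\phi$, and the only continuous function satisfying \eqref{formula}.
\end{Proposition}

\begin{proof}
First let $\phi$ and $f$ be bounded and Lipschitz. By \eqref{dpp}, $V(\cdot,\cdot+h)$ is the value function for the data $V(\cdot,h)$ and $f(\cdot,\cdot+h)$. So \eqref{stab} and \eqref{lip} give
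\[
\|V(\cdot,t+h)-V(\cdot,t)\|\le(C+\lambda t\Lip(f))\,h,
\]
and $V$ is locally Lipschitz. By \eqref{stab} and uniform approximation on each $M\times[0,T]$, the function $V_{\phi,f}$ is continuous whenever $\phi$ and $f$ are.

Set $f_0=0$ and $f_{n+1}=V_{\phi,f_n}$. By \eqref{stab}, $|f_{n+1}-f_n|\le C_T(\lambda t)^n/n!$ on $M\times[0,T]$. Hence $f_n$ converges locally uniformly to a function $u=V_{\phi,u}$, which is \eqref{formula}.

Any continuous $u$ satisfying \eqref{formula} is a subsolution, by \eqref{dpp}. A minimizer given by (A) has $\Delta_u=A_u$ on $[0,t]$, and hence on every subinterval. So $u$ is a solution, and uniqueness follows from Lemma \ref{comp}.
\end{proof}

\subsection{Properties of the semigroup}

\begin{Proposition}\label{prop}
Let $\phi,\psi\in C(M)$ and $s,t\ge0$.
\begin{itemize}
\item[I.] $T_{t+s}=T_t\circ T_s$, and $\phi\le\psi$ implies $T_t\phi\le T_t\psi$.
\item[II.] $\|T_t\phi-T_t\psi\|\le\|\phi-\psi\|$.
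\item[III.] $u(x,t)=T_t\phi(x)$ is bounded on $M\times[0,\infty)$, and it is Lipschitz there if $\phi$ is Lipschitz.
\item[IV.] If a solution $u$ is bounded by $K$ and is $K$-Lipschitz, then its calibrated curves satisfy $|\dot\gm|\le R$ a.e., where $R$ depends only on $K$ and $L$.
\end{itemize}
\end{Proposition}

\begin{proof}
A forward time translate of a solution is a solution. By \eqref{mono}, adding a non-negative constant to a solution gives a supersolution. So I and II follow from Lemma \ref{comp}.

Take $g$ from (B), and choose $k$ with $g-k\le\min(a,\phi)$ and $g+k\ge\max(a,\phi)$. By \eqref{mono}, $g-k$ is a subsolution and $g+k$ is a supersolution, so $g-k\le T_t\phi\le g+k$. If $\phi$ is Lipschitz, then \eqref{lip} applies to $u=V_{\phi,u}$, and
\[
\|T_{t+h}\phi-T_t\phi\|\le\|T_h\phi-\phi\|\le Ch .
\]
This proves III.

Along a calibrated curve, $L(\gm,u,\dot\gm)=\frac{d}{d\tau}u(\gm(\tau),\tau)\le K(1+|\dot\gm|)$ a.e. Superlinearity gives IV.
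\end{proof}

\section{\sc Convergence of the solution semigroup}

In Steps 1--3 the initial datum $\phi$ is Lipschitz. Fix $K$ such that $T_t\phi(x)$ is bounded by $K$ and is $K$-Lipschitz in $(x,t)$, and take $R$ from Proposition \ref{prop}.

\subsection{Step 1}

Let $\Omega$ be the set of uniform limits of sequences $T_{t_n}\phi$ with $t_n\to\infty$. By the Arzel\`a--Ascoli theorem, $\Omega$ is non-empty and compact. If $\psi=\lim T_{t_n}\phi$, then $T_t\psi=\lim T_{t_n+t}\phi$. Hence $T_t\psi\in\Omega$, and $T_t\psi(x)$ obeys the same bounds with the same $K$. Also $\psi=T_t\psi'$ for any limit point $\psi'$ of $T_{t_n-t}\phi$. Therefore
\begin{equation}\label{onto}
T_t\Omega=\Omega\qquad(t\ge0).
\end{equation}

\begin{Lemma}\label{upper}
The Lipschitz function $v(x)=\sup_{\psi\in\Omega}\psi(x)$ is a subsolution.
\end{Lemma}

\begin{proof}
By monotonicity and \eqref{onto}, $T_\tau v\ge\sup_{\psi\in\Omega}T_\tau\psi=v$ for all $\tau\ge0$. So for every curve $\gm:[0,t]\to M$, \eqref{formula} and \eqref{mono} give
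\[
v(\gm(t))\le T_tv(\gm(t))\le v(\gm(0))+\int_0^tL(\gm,T_\tau v(\gm),\dot\gm)\,d\tau\le v(\gm(0))+A_v(\gm).\qedhere
\]
\end{proof}

\subsection{Step 2}

Since $L$ is $C^1$, the derivative $\partial_\alpha[\alpha L(x,r,\xi/\alpha)]$ is uniformly continuous on the compact set where $\frac12\le\alpha\le\frac32$, $|r|\le K$ and $|\xi|\le R$. Let $\omega$ be a non-decreasing modulus of continuity for it.

\begin{Lemma}\label{key}
For $\psi\in\Omega$, $h>0$ and $t\ge\max(4,2h)$,
\[
T_{t-h}\psi-T_t\psi\le h\Big(\frac{2K}{\sqrt t}+\omega\Big(\frac1{\sqrt t}+\frac ht\Big)\Big).
\]
\end{Lemma}

\begin{proof}
Put $u(\cdot,\tau)=T_\tau\psi$, so that $u\le v$ by \eqref{onto}. Fix $x$, and suppose that $m:=u(x,t-h)-u(x,t)$ is positive; otherwise there is nothing to prove. Take a calibrated curve $\gm:[0,t]\to M$ of $u$ ending at $x$, and set
\[
\mu=1-\frac ht,\qquad\nu=1+\frac1{\sqrt t},\qquad z(\tau)=u(\gm(\tau),\tau).
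\]
The difference $u(\gm(\tau),\mu\tau)-z(\tau)$ equals $0$ at $\tau=0$ and $m$ at $\tau=t$. Let $s$ be its last zero, so that it is non-negative on $[s,t]$. Define
\[
F(\alpha)=\int_s^t\alpha\,L\Big(\gm(\tau),z(\tau),\frac{\dot\gm(\tau)}{\alpha}\Big)\,d\tau,\qquad\tfrac12\le\alpha\le\tfrac32 .
\]
Then $F(1)=z(t)-z(s)$ and $|F'(\alpha)-F'(\beta)|\le t\,\omega(|\alpha-\beta|)$.

Let $w$ be any subsolution with $w(\gm(\tau),\alpha\tau)\ge z(\tau)$ on $[s,t]$. Test it on the curve $\gm(\cdot/\alpha):[\alpha s,\alpha t]\to M$, change variables, and use \eqref{mono}. This gives
\[
w(\gm(t),\alpha t)-w(\gm(s),\alpha s)\le\int_s^t\alpha\,L\Big(\gm(\tau),w(\gm(\tau),\alpha\tau),\frac{\dot\gm(\tau)}{\alpha}\Big)\,d\tau\le F(\alpha).
\]
Apply this to $(w,\alpha)=(u,\mu)$ and to $(w,\alpha)=(v,\nu)$, and subtract $F(1)$. Since $0\le v(\gm)-z\le2K$, we obtain
\[
F(\mu)-F(1)\ge m,\qquad F(\nu)-F(1)\ge-2K .
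\]
By the mean value theorem there are $\alpha,\beta\in[\mu,\nu]$ with $F'(\alpha)\le-mt/h$ and $F'(\beta)\ge-2K\sqrt t$. Hence
\[
\frac{mt}h-2K\sqrt t\le F'(\beta)-F'(\alpha)\le t\,\omega(\nu-\mu),
\]
which is the claim.
\end{proof}

\subsection{Step 3}

Fix $\chi\in\Omega$ and $h>0$. By \eqref{onto}, for every $t>h$ we can write $\chi=T_{t-h}\psi$ with $\psi\in\Omega$. Letting $t\to\infty$ in Lemma \ref{key} gives $\chi\le T_h\chi$.

Thus $T_t\chi$ is non-decreasing in $t$. It stays in the compact set $\Omega$, so it converges uniformly to some $u_\infty\in\Omega$, which is fixed by every $T_t$. By Proposition \ref{prop}, the distance $\|T_t\phi-u_\infty\|$ is non-increasing in $t$. It tends to $0$ along a sequence, because $u_\infty\in\Omega$. Therefore $T_t\phi\to u_\infty$ uniformly.

\subsection{Step 4}

It remains to allow continuous data and to match the definitions. Definition \ref{wkam} asks for $C^1$ curves, and the next lemma supplies them.

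\begin{Lemma}\label{reg}
Every calibrated curve $\gm$ of a bounded Lipschitz solution $u$ is $C^1$. With $z(\tau)=u(\gm(\tau),\tau)$ and $p=L_\xi(\gm,z,\dot\gm)$, it satisfies the characteristic equations
\[
\dot\gm=H_p,\qquad\dot p=-H_x-H_up,\qquad\dot z=\langle p,H_p\rangle-H .
\]
\end{Lemma}

\begin{proof}
The speed of $\gm$ is bounded, by Proposition \ref{prop}. Work on a compact interval that $\gm$ maps into a chart, and let $\eta$ be smooth and zero at its ends. For small $\sigma$, the function $D(\tau)=u(\gm(\tau)+\sigma\eta(\tau),\tau)-z(\tau)$ is Lipschitz, is $O(\sigma)$, and vanishes at the ends. Since $u$ is a subsolution and $\gm$ is calibrated, almost everywhere
\begin{align*}
\dot D&\le L(\gm+\sigma\eta,z+D,\dot\gm+\sigma\dot\eta)-L(\gm,z,\dot\gm)\\
&=L_uD+\sigma(L_x\eta+L_\xi\dot\eta)+o(\sigma),
\end{align*}
with a uniform remainder. Multiply by $\rho=\exp(-\int L_u)$, integrate, and let $\sigma\to0^\pm$. This gives $\int\rho\,(L_x\eta+p\,\dot\eta)=0$ for all $\eta$. So $p$ agrees a.e.\ with a Lipschitz function satisfying $\dot p=L_x+L_up$. Then $\dot\gm=H_p(\gm,z,p)$ is continuous, and $\dot z=L=\langle p,H_p\rangle-H$.
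\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Proposition \ref{exist}. Let $\phi\in C(M)$. For every Lipschitz $\phi'$, Step 3 and non-expansiveness give
\[
\limsup_{s,t\to\infty}\|T_t\phi-T_s\phi\|\le2\|\phi-\phi'\| .
\]
The right side can be made arbitrarily small, so $T_t\phi$ converges uniformly. Its limit $u_\infty$ is fixed by every $T_t$, and so is a solution independent of time. Testing it on unit speed geodesics shows that it is Lipschitz. Joining calibrated curves of duration one backwards from any $x$ gives a calibrated curve on $(-\infty,0]$ ending at $x$. By Lemma \ref{reg}, applied on compact subintervals, this curve is $C^1$. Thus $u_\infty$ is a weak KAM solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{visc}]
Let $u(x,t)=T_t\phi(x)$, let $\varphi$ be $C^1$, and let $t>0$. Suppose $u-\varphi$ has a local maximum at $(x,t)$. Then $\Delta_\varphi\le\Delta_u\le A_u$ on short final pieces of any smooth curve ending there. Hence $\partial_t\varphi+\langle\partial_x\varphi,\xi\rangle\le L(x,u,\xi)$ for all $\xi$, that is, $\partial_t\varphi+H(x,u,\partial_x\varphi)\le0$.

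At a local minimum, $\Delta_\varphi\ge\Delta_u=A_u$ on short final pieces of a calibrated curve $\gm$. Fenchel's inequality gives $\int_s^t\big(\partial_t\varphi+H(\gm,u,\partial_x\varphi)\big)\,d\tau\ge0$. Divide by $t-s$ and let $s\to t$. So $u$ is a viscosity solution.

Let $U$ be any continuous viscosity solution of \eqref{hj}, and let $\phi'$ be Lipschitz. By (H5) and (C), $U$ lies between the Lipschitz functions $T_t\phi'\pm\|\phi-\phi'\|$. Letting $\phi'\to\phi$ gives $U=u$. The convergence now follows from Theorem \ref{main}.
\end{proof}

\begin{Remark}
Two auxiliary statements of \cite{SWY} were not needed above. For merely continuous $\phi$, the infimum in \eqref{formula} is attained on a characteristic, and $u$ is Lipschitz on $M\times[\delta,\infty)$ for each $\delta>0$. Both follow from Lemma \ref{reg}.

Take Lipschitz $\phi_n\to\phi$, with solutions $u_n$ and calibrated curves $\gm_n$ ending at $(x,t)$, where $t\ge\delta$. The actions of the $\gm_n$ on $[0,\delta]$ are bounded, so each has bounded speed at some time in $[0,\delta]$. Along characteristics $\dot H=-H_uH$, with $0\le H_u\le\lambda$. Hence $H$ and the momenta $p_n$ are bounded on $[0,t]$, uniformly in $n$, $x$ and $t$. A subsequence therefore converges in $C^1$ to a minimizing characteristic. If $u_n$ is differentiable at $(x,t)$, the subsolution inequality is an equality in the direction $\dot\gm_n(t)$. This forces $\partial_xu_n=p_n(t)$ and $\partial_tu_n=-H$, which gives the Lipschitz bound.
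\end{Remark}

\begin{thebibliography}{99}
\small

\bibitem{Ba} G. Barles, \emph{Solutions de viscosit\'e des \'equations de Hamilton--Jacobi}, Springer, 1994.

\bibitem{BIM} G. Barles, H. Ishii and H. Mitake, A new PDE approach to the large time asymptotics of solutions of Hamilton--Jacobi equations, \emph{Bull. Math. Sci.} 3 (2013), 363--388.

\bibitem{BS} G. Barles and P. E. Souganidis, On the large time behavior of solutions of Hamilton--Jacobi equations, \emph{SIAM J. Math. Anal.} 31 (2000), 925--939.

\bibitem{BGH} G. Buttazzo, M. Giaquinta and S. Hildebrandt, \emph{One-dimensional Variational Problems}, Oxford University Press, 1998.

\bibitem{CCWY} P. Cannarsa, W. Cheng, K. Wang and J. Yan, Herglotz' generalized variational principle and contact type Hamilton--Jacobi equations, in \emph{Trends in Control Theory and Partial Differential Equations}, Springer INdAM Ser. 32, 2019, 39--67.

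\bibitem{CIPP} G. Contreras, R. Iturriaga, G. P. Paternain and M. Paternain, Lagrangian graphs, minimizing measures and Ma\~n\'e's critical values, \emph{Geom. Funct. Anal.} 8 (1998), 788--809.

\bibitem{DS} A. Davini and A. Siconolfi, A generalized dynamical approach to the large time behavior of solutions of Hamilton--Jacobi equations, \emph{SIAM J. Math. Anal.} 38 (2006), 478--502.

\bibitem{Ca} M. J. Dias Carneiro, On minimizing measures of the action of autonomous Lagrangians, \emph{Nonlinearity} 8 (1995), 1077--1085.

\bibitem{F97} A. Fathi, Th\'eor\`eme KAM faible et th\'eorie de Mather sur les syst\`emes lagrangiens, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 324 (1997), 1043--1046.

\bibitem{F98} A. Fathi, Sur la convergence du semi-groupe de Lax--Oleinik, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 327 (1998), 267--270.

\bibitem{FS} A. Fathi and A. Siconolfi, PDE aspects of Aubry--Mather theory for quasiconvex Hamiltonians, \emph{Calc. Var. Partial Differential Equations} 22 (2005), 185--228.

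\bibitem{I} H. Ishii, Asymptotic solutions for large time of Hamilton--Jacobi equations in Euclidean $n$ space, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 25 (2008), 231--266.

\bibitem{IWWY} H. Ishii, K. Wang, L. Wang and J. Yan, Hamilton--Jacobi equations with their Hamiltonians depending Lipschitz continuously on the unknown, \emph{Comm. Partial Differential Equations} 47 (2022), 417--452.

\bibitem{IS} R. Iturriaga and H. S\'anchez Morgado, Weak KAM theorems for subriemannian Lagrangians depending on the unknown function, arXiv:2607.07966.

\bibitem{Li} X. Li, Long-time asymptotic solutions of convex Hamilton--Jacobi equations depending on unknown functions, \emph{Discrete Contin. Dyn. Syst.} 37 (2017), 5151--5162.

\bibitem{NR} G. Namah and J.-M. Roquejoffre, Remarks on the long time behaviour of the solutions of Hamilton--Jacobi equations, \emph{Comm. Partial Differential Equations} 24 (1999), 883--893.

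\bibitem{SWY} X. Su, L. Wang and J. Yan, Weak KAM theory for general Hamilton--Jacobi equations I: the solution semigroup under proper conditions, arXiv preprint, August 2014.

\end{thebibliography}

\end{document}
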